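\documentclass[reqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Conj}{Conj}

\title{\textsc{\textbf{A short proof of differentiable rigidity for quasiperiodic cocycles in compact Lie groups}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Karaliolios. If a smooth cocycle in $\T^d\times G$, with $G$ a compact Lie group, lies over a Diophantine rotation, is close to a constant, and is measurably conjugate to a Diophantine constant, then the conjugation is smooth. We use a K.A.M. scheme which follows a single norm of the perturbation and diagonalizes the resonant terms while hardly moving the constant. The measurable conjugation forces the sets of resonances of the late steps to decrease, and convergence follows.
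\end{abstract}

\tableofcontents

\section{Introduction}

The local theory of quasiperiodic cocycles in compact groups was developed by Eliasson \cite{El02} and Krikorian \cite{Kri99}. One of its questions is whether a measurable conjugation to a constant must be as regular as the cocycle. For $G=U(n)$ and almost every constant, this was answered by Hou and You \cite{HY09} in the analytic class and by Hou and Popov \cite{HP16} in Gevrey classes. In both results the size of the perturbation depends on the measurable conjugation. Karaliolios \cite[Theorem 1.1]{Kar14a} removed this dependence, for $C^\infty$ cocycles in any semisimple compact group.

This note gives a simpler proof of his theorem, in the following form. Here $G$ is a compact connected\footnote{Connectedness costs nothing if $\Lambda$ lies in the identity component $G^0$, as it does in \cite{Kar14a}. The class of $D$ in $G/G^0$ is then invariant under a nonzero multiple of $\alpha$, hence constant, and so $C\in G^0$.} Lie group, not necessarily semisimple, with Lie algebra $\fg$.

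\begin{thm}\label{main}
Let $\alpha\in DC(\gamma,\tau)\subset\T^d$. There exist $\epsilon>0$ and $s_0\in\N$, depending only on $G,d,\gamma,\tau$, with the following property. Let $A(\cdot)=Ce^{F(\cdot)}$, where $C\in G$ and $F\in C^\infty(\T^d,\fg)$ satisfies
\begin{equation}\label{small}
\|F\|_{C^0}\le\epsilon,\qquad \|F\|_{C^{s_0}}\le 1 .
\end{equation}
Suppose that a measurable $D:\T^d\to G$ conjugates $(\alpha,A(\cdot))$ to a constant cocycle $(\alpha,\Lambda)$ with $\Lambda\in DC_\alpha$. Then:
\begin{enumerate}
\item[(i)] The K.A.M. scheme of \S\ref{scheme} meets only finitely many resonances. It produces a $C^\infty$ conjugation of $(\alpha,A(\cdot))$ to a constant, as a convergent product in which only finitely many factors are reductions of resonances. If $\Lambda$ is regular, no root is resonant from some step on.
\item[(ii)] $D$ coincides almost everywhere with a $C^\infty$ map. In particular, $(\alpha,A(\cdot))$ is $C^\infty$-conjugate to $(\alpha,\Lambda)$.
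\end{enumerate}
\end{thm}

The conditions $DC$ and $DC_\alpha$ are recalled in \S\ref{arith}. The smallness depends neither on $D$ nor on the Diophantine constants of $\Lambda$, and $\Lambda$ may be singular. Assertion (ii) is invariant under smooth conjugation, so it holds for every almost reducible cocycle, and in particular wherever the scheme of \cite{Kar14a} can be started. The global one-frequency theorem of \cite{Kar14a} is deduced there from the local one by renormalization, and we have nothing to add to that deduction.

The proof in \cite{Kar14a} has three layers. The first is the scheme of \cite{Kar15}, which carries estimates on all the $C^s$ norms of the perturbation, and reduces resonances by torus morphisms whose periodicity must then be repaired. The second is a normal form lemma from \cite{Kar14b}. The third is a Fourier argument by contradiction, which requires restarting the scheme with a larger parameter. The later approach through a rotation vector \cite{Kar19} rests on the same scheme and normal form.

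The proof below uses only Fourier series, the root space decomposition and the maximal torus theorem. It differs in three ways.
\begin{enumerate}
\item Resonant terms are diagonalized inside a compact group of trigonometric polynomials. Periodicity is never lost, and the constants of the scheme converge.
\item Only one norm of the perturbation is estimated. Its Fourier tail is bounded directly from the initial cocycle and the conjugations, so no interpolation or composition inequality is needed.
\item The measurable conjugation shows that every resonance of a late step was already a resonance of the previous step. This replaces the argument by contradiction, and no parameter has to be adjusted.
\end{enumerate}

Several ingredients are borrowed. The separate treatment of resonant and nonresonant modes, with a threshold tied to the size of the perturbation, goes back to Moser and P\"oschel \cite{MP84} and Eliasson \cite{El92}. Identity components of centralizers are used to recover periodicity in \cite{Kri99} and \cite[\S9]{Kar15}. Conjugations of the form $e^{Jx}we^{-Jx}$, and the resulting convergence of the constants, appear in \cite[\S4]{Kar19}. There they are extracted from the normal form after the scheme has been run, whereas here they make up the step itself. Locating the constants through the Fourier coefficients of the measurable conjugation is the idea of \cite{HY09,HP16,Kar14a}, and Lemma \ref{toy} is in \cite[\S5.1]{Kar14a}. No result of these papers is used in the proof of Theorem \ref{main}.

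\section{Facts from algebra and arithmetics}

We write $e(t)=e^{2i\pi t}$, $|t|_\Z$ for the distance from $t$ to $\Z$, and $|k|$ for the maximum norm of $k\in\Z^d$. The letter $c$ denotes constants depending only on $G,d,\gamma,\tau$, and $c_s$ may also depend on $s$. Both may change from line to line.

\subsection{Compact groups}

We realize $G$ as a closed subgroup of $U(m)$, and fix a maximal torus $T\subset G$ made of diagonal matrices, with Lie algebra $\ft$. Matrices carry the Hilbert--Schmidt norm $\|\cdot\|$, for which each $\Ad(g)$, $g\in G$, is unitary. There is an orthogonal decomposition
\[
\fg_\C=\bigoplus_{\rho\in\Delta}\fg_\rho,\qquad
\Ad(e^a)v=e(\rho(a))\,v\quad(a\in\ft,\ v\in\fg_\rho),
\]
where the finite set $\Delta\subset\ft^*$ consists of the roots and of $0$, and $\fg_0=\ft_\C$. Complex conjugation with respect to $\fg$ exchanges $\fg_\rho$ and $\fg_{-\rho}$. For $C=e^a\in T$ we write $\rho(C)$ for $\rho(a)\bmod 1$. Since $\Delta$ lies in the lattice of characters of $T$, its linear relations are generated by relations with integer coefficients. We call $\Lambda\in G$ \emph{regular} if $\ker(\Ad(\Lambda)-I)$ has dimension $\dim T$.

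The maximal torus theorem \cite[IV.1.6]{BtD} states that every element of a compact connected Lie group is conjugate, in that group, to an element of any given maximal torus.

\subsection{Functional spaces}

For a matrix-valued function $f$ on $\T^d$, $s\ge0$ and $M\ge1$, set
\[
|f|_{s,M}=\sum_{k\in\Z^d}\Big(1+\frac{|k|}{M}\Big)^s\|\hat f(k)\|,
\qquad |f|_s=|f|_{s,1},\qquad |f|=|f|_0 .
\]
These norms are complete, submultiplicative and translation invariant. They dominate the uniform norm, and the norms $|\cdot|_s$ define the $C^\infty$ topology. Let $R_Nf$ be the part of the Fourier series of $f$ with $|k|>N$. Then
\begin{equation}\label{tail}
|R_Nf|\le (M/N)^s\,|f|_{s,M}.
\end{equation}

\subsection{Arithmetics}\label{arith}

\begin{defn}
We write $\alpha\in DC(\gamma,\tau)$ if $|k\cdot\alpha|_\Z\ge\gamma^{-1}|k|^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$.
\end{defn}

\begin{defn}
For $\Lambda\in G$, let $\Theta$ be the finite set of $\theta\in\R/\Z$ such that $e(\theta)$ is an eigenvalue of $\Ad(\Lambda)$. We write $\Lambda\in DC_\alpha$ if, for some $\tilde\gamma,\tilde\tau>0$,
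\begin{equation}\label{DCa}
|k\cdot\alpha-\theta|_\Z\ge\tilde\gamma^{-1}|k|^{-\tilde\tau}
\qquad(\theta\in\Theta,\ k\in\Z^d\setminus\{0\}).
\end{equation}
\end{defn}

The set $\Theta$ consists of $0$ and of the values of the roots at $\Lambda$. For Diophantine $\alpha$, this is therefore the condition of \cite{Kar14a}.

\section{Cocycles in $\T^d\times G$}

A map $A:\T^d\to G$ defines the cocycle $(x,g)\mapsto(x+\alpha,A(x)g)$. Since $\alpha$ is fixed, together with a lift to $\R^d$, we identify the cocycle with $A$. A map $B:\T^d\to G$ conjugates $A$ to
\[
\Conj_BA=B(\cdot+\alpha)\,A(\cdot)\,B(\cdot)^{-1},
\]
and $\Conj_{B'}\Conj_B=\Conj_{B'B}$. Identities involving measurable maps hold almost everywhere.

\section{Almost reducibility}

In this section we assume that $\alpha\in DC(\gamma,\tau)$, and make no use of a measurable conjugation. We denote by $\delta>0$ a sufficiently small constant depending only on $G,d,\gamma,\tau$.

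\subsection{Resonances}

For $C\in T$, $N\ge1$ and $\eta\ge0$, the set of \emph{resonances} is
\[
\RR(C,N,\eta)=\{(\rho,k)\in\Delta\times\Z^d:\ |k|\le N,\ |k\cdot\alpha-\rho(C)|_\Z\le\eta\}.
\]
It contains $(0,0)$ and is symmetric under $(\rho,k)\mapsto(-\rho,-k)$. We say that $C^\sharp\in T$ is \emph{exactly resonant on} such a set $\RR$ if $\rho(C^\sharp)=k\cdot\alpha\bmod1$ for all $(\rho,k)\in\RR$.

\begin{lem}\label{res}
Let $\eta N^\tau\le\delta$ and $\RR=\RR(C,N,\eta)$. Then some $C^\sharp\in T$ with $\|C^\sharp-C\|\le c\eta$ is exactly resonant on $\RR$. Moreover, there is a compact connected Lie group $\KK(\RR)$ of maps $\T^d\to G$, depending only on the set $\RR$, such that:
\begin{enumerate}
\item[(a)] each $S\in\KK(\RR)$ is a trigonometric polynomial of degree at most $cN$, with $|S|\le c$;
\item[(b)] the constant maps with values in $T$ form a maximal torus of $\KK(\RR)$;
\item[(c)] $e^X\in\KK(\RR)$ for each $\fg$-valued $X(x)=\sum_{(\rho,k)\in\RR}e(k\cdot x)v_{\rho,k}$ with $v_{\rho,k}\in\fg_\rho$;
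\item[(d)] $\Conj_SC'=C'$ for each $S\in\KK(\RR)$ and each $C'\in T$ exactly resonant on $\RR$.
\end{enumerate}
\end{lem}

\begin{proof}
For $(\rho,k)\in\RR$ write $\rho(C)=k\cdot\alpha+\beta\bmod1$, with $|\beta|\le\eta$. Let $\Delta'$ be the set of $\rho$ occurring in $\RR$. Choose, in terms of $\Delta'$ only, a basis $(\rho_i)\subset\Delta'$ of its span, and $u_i\in\ft$ with $\rho_i(u_j)=\delta_{ij}$. As $\Delta$ is finite, $\|u_i\|\le c$. With $k_i,\beta_i$ corresponding to $\rho_i$, put
\[
Jx=\sum_i(k_i\cdot x)\,u_i\quad(x\in\R^d),\qquad h=\sum_i\beta_iu_i .
\]
Let $(\rho,k)\in\RR$. There is a relation $p\rho=\sum p_i\rho_i$ with integer coefficients bounded by $c$ and $p\ne0$. Evaluating it at $C$ gives
\[
\Big(pk-\sum p_ik_i\Big)\cdot\alpha+\Big(p\beta-\sum p_i\beta_i\Big)\in\Z .
\]
The first bracket is an integer vector of size at most $cN$, and the second has size at most $c\eta$. For small $\delta$, the Diophantine condition forces the first to vanish, and then the second vanishes too. Hence
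\begin{equation}\label{J}
\rho(Jx)=k\cdot x\quad\text{and}\quad\rho(h)=\beta\qquad\text{for all }(\rho,k)\in\RR .
\end{equation}
In particular we can take $C^\sharp=Ce^{-h}$.

Let $Z=\{z\in T:\rho(z)=0\text{ for all }\rho\in\Delta'\}$, and let $K$ be the identity component of the centralizer of $Z$ in $G$. Then $T$ is a maximal torus of $K$, and the complexified Lie algebra of $K$ contains $\fg_\rho$ for every $\rho\in\Delta'$. Define
\[
\KK(\RR)=\{S_w:w\in K\},\qquad S_w(x)=e^{Jx}\,w\,e^{-Jx}.
\]
By \eqref{J}, $e^{Jq}\in Z$ for $q\in\Z^d$, so $S_w$ is $\Z^d$-periodic. The map $w\mapsto S_w$ is an isomorphism from $K$ which fixes $T$, whence (b). Since $Jx$ is diagonal, each entry of $S_w$ has the form $w_{ij}e(\ell_{ij}\cdot x)$ with $|\ell_{ij}|\le cN$, whence (a). In (c) we have $X(x)=\Ad(e^{Jx})X(0)$ by \eqref{J}, so $e^X=S_w$ with $w=e^{X(0)}\in K$. In (d) we have $z=e^{-J\alpha}C'\in Z$, so
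\[
S_w(x+\alpha)\,C'=e^{J\alpha}S_w(x)\,z=C'S_w(x).\qedhere
\]
\end{proof}

\subsection{Local conjugation}

\begin{lem}\label{step}
Let $A\in C^\infty(\T^d,G)$, $C\in T$, $N\ge1$ and $\eps=|A-C|$. Suppose that $\eps^{1/4}N^\tau\le\delta$, and let $\RR=\RR(C,N,\eps^{1/4})$. Then there exist a trigonometric polynomial $Y:\T^d\to\fg$ of degree at most $N$, $S\in\KK(\RR)$ and $C'\in T$ such that
\[
|Y|\le c\,\eps^{3/4},\qquad \|C'-C\|\le c\,\eps^{1/4},\qquad
|\Conj_{Se^Y}A-C'|\le c\,(\eps^{3/2}+|R_NA|).
\]
If $\RR=\{(0,0)\}$, then $S=I$.
\end{lem}

\begin{proof}
For small $\delta$, the series $F=\log(C^{-1}A)$ converges, takes values in $\fg$, and satisfies $|F-(C^{-1}A-I)|\le c\eps^2$. So $|F|\le c\eps$ and $|R_NF|\le|R_NA|+c\eps^2$. Let $\hat F_\rho(k)$ be the component of $\hat F(k)$ in $\fg_\rho$, and put
\[
X=\sum_{(\rho,k)\in\RR}\hat F_\rho(k)\,e(k\cdot x),\qquad
Y=\sum_{\substack{(\rho,k)\notin\RR\\|k|\le N}}\frac{\hat F_\rho(k)\,e(k\cdot x)}{1-e(k\cdot\alpha-\rho(C))}.
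\]
Both take values in $\fg$, by the symmetry of $\RR$. The denominators exceed $\eps^{1/4}$ in modulus, so $|X|\le c\eps$ and $|Y|\le c\eps^{3/4}$. The function $Y'=\Ad(C^{-1})Y(\cdot+\alpha)$ satisfies $Y'+F-Y=X+R_NF$. Expanding the exponentials to first order, we get
\[
\Conj_{e^Y}A=Ce^{Y'}e^Fe^{-Y}=Ce^X+E,\qquad |E|\le c\,(\eps^{3/2}+|R_NA|).
\]

With $C^\sharp$ from Lemma \ref{res}, write $Ce^X=C^\sharp g$. Then $g\in\KK(\RR)$ by (b) and (c), and $|g-I|\le c\eps^{1/4}$. The maximal torus theorem in $\KK(\RR)$ gives $S\in\KK(\RR)$ with $SgS^{-1}=t\in T$, and necessarily $\|t-I\|\le c\eps^{1/4}$. If $\RR=\{(0,0)\}$, then $g\in T$ and we take $S=I$. By (d),
\[
\Conj_S(C^\sharp g)=C^\sharp SgS^{-1}=C^\sharp t .
\]
We set $C'=C^\sharp t$. By (a), the remaining term $S(\cdot+\alpha)ES^{-1}$ has norm at most $c|E|$.
\end{proof}

\subsection{The K.A.M. scheme}\label{scheme}

Let $A=Ce^F$. After a constant conjugation, which preserves \eqref{small}, we may assume that $C\in T$. Put $N_n=N_0^{(4/3)^n}$ for $n\ge-1$, and start from $C_0=C$ and $H_0=I$. At step $n$, let
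\[
A_n=\Conj_{H_n}A,\qquad \eps_n=|A_n-C_n|,\qquad \RR_n=\RR(C_n,N_n,\eps_n^{1/4}).
\]
Lemma \ref{step}, applied to $A_n,C_n,N_n$, gives $Y_n$, $S_n$ and $C_{n+1}$. We set
\[
H_{n+1}=S_ne^{Y_n}H_n .
\]
The notation $O(N_n^{-\infty})$ means $O(N_n^{-b})$ for every $b$.

\begin{prop}\label{iter}
There exist $\epsilon,s_0,N_0$, depending only on $G,d,\gamma,\tau$, such that under \eqref{small} the scheme is defined for all $n$, and
\[
\eps_n=O(N_n^{-\infty}),\qquad \|\partial H_n\|_{C^0}=o(N_n).
\]
\end{prop}

\begin{proof}
Suppose that the steps $j<n$ have been performed. The polynomials $S_j^{\pm1}$ and $Y_j$ have degree at most $cN_{n-1}$ and norm at most $c$. So $S_j^{\pm1}$ and $e^{\pm Y_j}$ are bounded by $c_s$ in the norm $|\cdot|_{s,N_{n-1}}$, and
\begin{equation}\label{Hn}
|H_n^{\pm1}|_{s,N_{n-1}}\le c_s^{n+1},\qquad |A_n|_{s,N_{n-1}}\le c_s^{n+1}|A|_s .
\end{equation}
Here $c_s$ does not depend on $N_0$. Since $N_{n-1}/N_n=N_n^{-1/4}$, Lemma \ref{step} and \eqref{tail} give, provided that $\eps_n^{1/4}N_n^\tau\le\delta$,
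\begin{equation}\label{rec}
\eps_{n+1}\le c\,\eps_n^{3/2}+c_s^{n+1}|A|_s\,N_n^{-s/4}\qquad\text{for every }s\ge0 .
\end{equation}

Let $a=4\tau+4$, and fix an integer $s_0\ge6a+d+1$. By \eqref{small}, $\|\hat F(k)\|\le\min(\epsilon,c(1+|k|)^{-s_0})$. Hence $|A|_{6a}\le c$, and $\eps_0\to0$ uniformly as $\epsilon\to0$. If $N_0\ge1/\delta$ and $\eps_n\le N_n^{-a}$, then step $n$ can be performed, and \eqref{rec} with $s=6a$ gives $\eps_{n+1}\le c^{n+1}N_n^{-3a/2}$. Choose $N_0\ge1/\delta$ so large that $c^{n+1}\le N_n^{a/6}$ for all $n\ge0$, and then $\epsilon$ so small that $\eps_0\le N_0^{-a}$. By induction, $\eps_n\le N_n^{-a}$ for all $n$.

If $\eps_n=O(N_n^{-b})$, then \eqref{rec} with $s>6b$ gives $\eps_{n+1}=O(N_n^{-3b/2})=O(N_{n+1}^{-9b/8})$. Repeating this, we obtain $\eps_n=O(N_n^{-\infty})$. Finally, \eqref{Hn} with $s=1$ gives $\|\partial H_n\|_{C^0}\le c^{n+1}N_{n-1}=o(N_n)$.
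\end{proof}

\section{Proof of theorem \ref{main}}

We run the scheme, and now assume that $\Conj_DA=\Lambda\in DC_\alpha$. Implied constants may depend on $A$, $D$ and $\Lambda$, but not on $n$.

\subsection{The toy case}

\begin{lem}\label{toy}
A measurable $Q:\T^d\to G$ conjugating a constant $C$ to a constant $\Lambda$ coincides almost everywhere with a trigonometric polynomial.
\end{lem}

\begin{proof}
We have $e(k\cdot\alpha)\hat Q(k)=\Lambda\hat Q(k)C^{-1}$. The numbers $e(k\cdot\alpha)$ are distinct, and the linear map $M\mapsto\Lambda MC^{-1}$ has finitely many eigenvalues.
\end{proof}

\subsection{Location of the constants}

\begin{lem}\label{loc}
Let $\rho\in\Delta$, let $v\in\fg_\rho$ be a unit vector, and put $f_n=\Ad(DH_n^{-1})v$. Then
\begin{gather}
\big\|\big(\Ad(\Lambda)-e(\rho(C_n)+l\cdot\alpha)\big)\hat f_n(l)\big\|\le c\,\eps_n\qquad(l\in\Z^d),\label{eig}\\
\|R_{N_n}f_n\|_{L^2}\to0,\quad\text{uniformly in }v.\label{low}
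\end{gather}
Consequently, for large $n$ there exist $\theta\in\Theta$ and $|l|\le N_n$ such that
\begin{equation}\label{near}
|\rho(C_n)+l\cdot\alpha-\theta|_\Z\le c\,N_n^{d/2}\eps_n .
\end{equation}
\end{lem}

\begin{proof}
The map $D_n=DH_n^{-1}$ satisfies $\Lambda D_n(x)=D_n(x+\alpha)A_n(x)$. Since $\|A_n(x)-C_n\|\le\eps_n$, it follows that
\[
\|\Ad(\Lambda)f_n(x)-e(\rho(C_n))f_n(x+\alpha)\|\le c\,\eps_n ,
\]
and taking Fourier coefficients gives \eqref{eig}.

Given $\kappa>0$, choose a trigonometric polynomial $P:\T^d\to\mathrm{End}(\fg_\C)$ within $\kappa$ of $\Ad(D)$ in $L^2$. Then $f_n$ is within $\kappa$ of $\varphi_n=P\,\Ad(H_n^{-1})v$ in $L^2$. By Parseval's identity and Proposition \ref{iter},
\[
\|R_{N_n}\varphi_n\|_{L^2}\le N_n^{-1}\|\partial\varphi_n\|_{L^2}\to0 .
\]
As $\kappa$ is arbitrary, \eqref{low} follows.

Finally, $\|f_n(x)\|=1$. So by \eqref{low}, for large $n$ some $|l|\le N_n$ has $\|\hat f_n(l)\|\ge c^{-1}N_n^{-d/2}$. Since $\Ad(\Lambda)$ is unitary, \eqref{eig} puts one of its eigenvalues within $cN_n^{d/2}\eps_n$ of $e(\rho(C_n)+l\cdot\alpha)$.
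\end{proof}

\subsection{Finiteness of the resonances}

We claim that $\RR_{n+1}\subset\RR_n$ for large $n$. Let $(\rho,k)\in\RR_{n+1}$. Since $\|C_{n+1}-C_n\|\le c\eps_n^{1/4}$, we have $|k\cdot\alpha-\rho(C_n)|_\Z=O(N_n^{-\infty})$. With $\theta$ and $l$ as in \eqref{near}, this gives
\[
|(k+l)\cdot\alpha-\theta|_\Z=O(N_n^{-\infty}),\qquad |k+l|\le2N_n^{4/3}.
\]
For large $n$, condition \eqref{DCa} forces $k+l=0$. Then $\theta=0$, because $\Theta$ is finite. Thus $|k|\le N_n$, and \eqref{near} reads
\[
|k\cdot\alpha-\rho(C_n)|_\Z\le c\,N_n^{d/2}\eps_n\le\eps_n^{1/4}.
\]
So $(\rho,k)\in\RR_n$, as claimed.

A decreasing sequence of finite sets is eventually constant. Hence $\RR_n$ equals a fixed set $\RR$ for all $n\ge n_0$, and the scheme meets only finitely many resonances.

\subsection{Convergence of the scheme}

Since $\sum\eps_n^{1/4}<\infty$, the $C_n$ converge to some $C_\infty\in T$, which is exactly resonant on $\RR$. For $n\ge n_0$, the products $P_n=S_{n-1}\cdots S_{n_0}$, with $P_{n_0}=I$, all lie in the same group $\KK(\RR)$. By Lemma \ref{res}, $P_n^{\pm1}$ is bounded in every norm $|\cdot|_s$, and $\Conj_{P_n^{-1}}C_\infty=C_\infty$.

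The maps $\tilde H_n=P_n^{-1}H_n$ satisfy
\[
\tilde H_{n+1}=e^{\tilde Y_n}\tilde H_n,\qquad\text{where}\quad\tilde Y_n=\Ad(P_n^{-1})Y_n .
\]
For every $s$ we have $|\tilde Y_n|_s=O(N_n^s\eps_n^{3/4})=O(N_n^{-\infty})$. Hence $\tilde H_n$ converges in $C^\infty$ to
\[
H=\cdots e^{\tilde Y_{n_0+1}}e^{\tilde Y_{n_0}}H_{n_0},
\]
a product whose only reductions of resonances are $S_0,\dots,S_{n_0-1}$. Moreover,
\[
\Conj_{\tilde H_n}A-C_\infty=P_n(\cdot+\alpha)^{-1}(A_n-C_\infty)P_n\to0
\]
uniformly, so that $\Conj_HA=C_\infty$.

The measurable map $DH^{-1}$ now conjugates $C_\infty$ to $\Lambda$. By Lemma \ref{toy} it is almost everywhere a trigonometric polynomial, so $D$ is almost everywhere equal to a $C^\infty$ map. This proves (ii), and (i) except for its last sentence.

\subsection{Regular constants}

Let $V=\ker(\Ad(\Lambda)-I)\subset\fg_\C$, and let $\Pi$ be the orthogonal projection onto $V^\perp$. Take $(\rho,k)\in\RR_n$, a unit vector $v\in\fg_\rho$, and $f_n$ as in Lemma \ref{loc}. For $|l|\le N_n$ and $\theta\in\Theta\setminus\{0\}$, condition \eqref{DCa} bounds
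\[
|\rho(C_n)+l\cdot\alpha-\theta|_\Z\ge|(k+l)\cdot\alpha-\theta|_\Z-\eps_n^{1/4}
\]
from below by a positive multiple of $N_n^{-\tilde\tau}$, once $n$ is large. Then \eqref{eig} gives $\|\Pi\hat f_n(l)\|=O(N_n^{\tilde\tau}\eps_n)$ for these $l$, and \eqref{low} gives $\|\Pi f_n\|_{L^2}\to0$.

If $v_1,\dots,v_r$ are orthonormal vectors of this kind, the corresponding $f_{n,j}(x)$ are orthonormal for each $x$. Therefore
\[
r\le\dim V+\sum_j\|\Pi f_{n,j}\|_{L^2}^2=\dim V+o(1).
\]
If $\Lambda$ is regular, then $\fg_0$ alone has dimension $\dim V$. So for large $n$ no root is resonant, $\RR_n=\{(0,0)\}$ and $S_n=I$. This completes the proof of Theorem \ref{main}.\qed

\medskip

This last argument, together with Lemma \ref{loc}, uses only three properties of the scheme: $\|A_n-C_n\|_{C^0}=O(N_n^{-\infty})$, $\|\partial H_n\|_{C^0}=o(N_n)$, and a resonance threshold which is $o(N_n^{-\tilde\tau})$. The scheme of \cite{Kar14a} has these properties once its parameter $\nu$ exceeds $\tilde\tau$. For regular $\Lambda$, that scheme too has therefore only finitely many resonant steps. For singular $\Lambda$, assertion (i) is proved here for the scheme of \S\ref{scheme} only.

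\end{document}
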